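\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Orbifold points of submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base of a submetry from a smooth Riemannian manifold is a smooth Riemannian orbifold precisely at the points with flat tangent cone. This answers a question of Lytchak and Wilking. At all other points the curvature explodes at least at the rate $3/r^2$, and such points have codimension at least three. We also prove that an interval onto which a unit sphere admits a submetry has length $\pi/k$. This settles the one-dimensional case of a question of Kapovitch and Lytchak.
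\end{abstract}

\maketitle

\section{Introduction}

Following Berestovskii \cite{Ber}, a map $P:X\to Y$ of metric spaces is called a \emph{submetry} if $P(B_r(x))=B_r(P(x))$ for all $x\in X$ and $r>0$. Isometric actions with closed orbits and singular Riemannian foliations with closed leaves give rise to submetries. So does the distance function to a half-line in the plane. In this last example one fiber is not a manifold and the others are not $\mathcal C^2$. A submetry of a Riemannian manifold all of whose fibers are manifolds is called \emph{transnormal}.

Let $M$ be a smooth Riemannian manifold and $P:M\to Y$ a submetry, and set $m=\dim Y$. Kapovitch and Lytchak \cite{KL} decomposed $Y$ into manifolds $Y^l$ of dimensions $0\leq l\leq m$. The top stratum $Y_{\reg}=Y^m$ is open and dense. Lytchak \cite{Lyt} proved that the exponential maps of $Y$ are $(1+O(r^2))$-bilipschitz on $r$-balls and that every stratum has locally bounded curvature. Lytchak and Wilking \cite[Theorems 1.2, 1.3]{LW} then showed that the strata are smooth, and that near $Y^{m-1}$ the space $Y$ is a smooth manifold with totally geodesic boundary. These results do not tell when the curvature of $Y_{\reg}$ remains bounded near a stratum of codimension two or more.

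For group actions and singular Riemannian foliations this is known from the work of Lytchak and Thorbergsson \cite[Theorems 1.1, 1.4]{LT}. There, bounded curvature is equivalent to being an orbifold, and also to the polarity of the infinitesimal foliation. Their proof needs the smoothness of the foliation, which is not available for submetries. In \cite[Question 1.12]{LW} it is asked whether, for a transnormal submetry, the differential $D_xP$ decides if $Y$ is an orbifold near $P(x)$.

We answer this question affirmatively, without assuming transnormality. For $z\in Y_{\reg}$ denote by $\kappa(z)$ the maximum of the sectional curvatures at $z$, and put $\kappa=0$ if $m\leq 1$.

\begin{thm}\label{thm: main}
Let $M$ be a smooth Riemannian manifold and let $P:M\to Y$ be a submetry. For $y\in Y$ the following are equivalent:
\begin{enumerate}
\item A neighborhood of $y$ is a smooth Riemannian orbifold.
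\item $T_yY$ is isometric to $\R^m/\Gamma$ for a finite group $\Gamma\subset O(m)$.
\item The regular part of $T_yY$ is flat.
\item $\limsup_{z\to y}\ \kappa(z)\cdot d(y,z)^2<3$, where $z$ runs through $Y_{\reg}$.
\end{enumerate}
If $M$ is real analytic, then the orbifold in (1) is real analytic.
\end{thm}

Since $T_yY$ is the base of $D_xP$ for any $x\in P^{-1}(y)$, conditions (2) and (3) depend on the differential only. Corollary \ref{cor: polar} below restates them as polarity in the transnormal case. In \cite{LT} the condition corresponding to (4) asks for the limit to be $0$. The constant $3$ is optimal, as the vertex of $\mathbb C^2/U(1)$ shows.

The regular part of a two-dimensional Euclidean cone is flat. Hence we obtain:

\begin{cor}\label{cor: codim}
The base $Y$ is a smooth Riemannian orbifold outside a closed subset contained in the strata of codimension at least $3$. In particular, every two-dimensional base is a smooth Riemannian orbifold.
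\end{cor}

The next consequence was expected in \cite{LW}, in the discussion following Proposition 1.7.

\begin{cor}\label{cor: oneill}
If $P$ preserves the sectional curvatures of all horizontal planes over $Y_{\reg}$, then $Y$ is a smooth Riemannian orbifold.
\end{cor}

Corollary \ref{cor: codim} implies that two boundary faces of $Y$ can meet only at an angle $\pi/k$. Such an angle is the length of an interval which is the base of a submetry from a unit sphere. For isoparametric foliations the restriction on the length is due to M\"unzner \cite{Mu}. Without transnormality there are many more submetries of this kind. Already on $\Ss^2$ every $k$ occurs with connected fibers; compare the sphere-filling curves of \cite{GM}. Sukhorebska \cite{Su} has recently classified the submetries from $\Ss^2$ onto intervals and found no other lengths. We prove the restriction in all dimensions.

\begin{thm}\label{thm: interval}
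If $P:\Ss^n\to[0,a]$ is a submetry from a unit sphere and $a>0$, then $a=\pi/k$ for a natural number $k$.
\end{thm}

This is the first case of the following result, which is proved together with Theorem \ref{thm: main} by induction on the dimension.

\begin{thm}\label{thm: sphere}
Let $P:\Ss^n\to Y$ be a submetry from a unit sphere, with $m=\dim Y\geq1$. Assume that $m=1$, or that all sectional curvatures of $Y_{\reg}$ are less than $4$. Then $Y$ is isometric to $\Ss^m/\Gamma$ for a finite group $\Gamma\subset O(m+1)$.
\end{thm}

Kapovitch and Lytchak ask in \cite[Question 1.10]{KL} whether the base of any submetry of a round sphere is also the base of a transnormal submetry of a round sphere. They point out that this is non-trivial even for one-dimensional bases. The map $\Ss^m\to\Ss^m/\Gamma$ is transnormal, so the answer is positive in the cases covered by Theorem \ref{thm: sphere}. We do not settle the remaining cases.

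The proof uses estimates from \cite{Lyt}, and its main step resembles an argument given there. To understand the fibers near a fiber $L$, one moves along horizontal geodesics to a fiber at a definite distance from $L$, where a crude Lipschitz bound is available. The Jacobi equation then carries this bound back towards $L$. In \cite{Lyt} this is done for one geodesic at a time, and it controls the metric of $Y$ to second order. We work with a family of geodesics filling a whole Weyl chamber. The family is encoded by a single frame, which depends in a Lipschitz way on a point of the reference fiber. One point of differentiability of this frame then controls the metric to all orders.

The device of computing the metric of $Y$ from the data at a single point of a fiber is taken from \cite{LW}. The proof of Theorem \ref{thm: interval} is an almost everywhere version of M\"unzner's observation that constant focal distances are symmetric about a focal point. The bound $4$ in Theorem \ref{thm: sphere} comes from the relation between principal curvatures of the fibers and conjugate points in the base, known for metric foliations of spheres from \cite{GG}. For orbit spaces, compare the classification in \cite{GL}.

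\section{Preliminaries}

\subsection{Notation}
Smooth means $\mathcal C^\infty$. The manifold $M$ is connected and has dimension $n$. For simplicity we take it to be complete, although the proof of Theorem \ref{thm: main} only uses a neighborhood of a point of the fiber. We assume $m\geq1$. Results of \cite{KL,Lyt,LW} are quoted with the numbering of the arXiv versions.

We call $y$ an \emph{orbifold point} if it has a neighborhood isometric to $(B,G)/\Gamma$. Here $B$ is a ball around $0\in\R^m$, the group $\Gamma\subset O(m)$ is finite, and $G$ is a smooth $\Gamma$-invariant Riemannian metric. Charts of this kind are automatically compatible and define a Riemannian orbifold \cite{LT,La}.

\subsection{The base and the fibers}
The following facts can be found in \cite[Theorems 1.1--1.6, Section 3]{KL} and are summarized in \cite[Section 3]{Lyt}. The space $Y$ has curvature locally bounded from below. For $y\in Y^l$ the tangent cone $T_yY$ has $\R^l$ as a direct factor. The set $Y_{\reg}$ of \emph{regular points}, those with Euclidean tangent cone, is open, dense and convex. It is a smooth Riemannian manifold \cite[Theorem 1.2]{LW}, and over it $P$ is a $\mathcal C^{1,1}$ Riemannian submersion. Horizontal lifts of geodesics are geodesics.

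Every fiber $L=P^{-1}(y)$ has positive reach. We call $x\in L$ a \emph{manifold point} if $L$ is a $\mathcal C^{1,1}$-submanifold near $x$. Manifold points are open and dense in $L$ \cite[Theorem 7.5]{RZ}.

For $x\in L$, the differential $D_xP:T_xM\to T_yY$ is a submetry. The preimage of the origin is the convex cone $V^x=T_xL$. Its polar cone $H^x$ consists of the \emph{horizontal} vectors, those with $|D_xP(h)|=|h|$. There is $r>0$, depending only on $y$, such that $\exp_y:B_r(0)\to B_r(y)$ is a homeomorphism and
\begin{equation}\label{eq: exp}
P(\exp_xh)=\exp_y(D_xP(h))\qquad\text{for } h\in H^x,\ |h|<r,
\end{equation}
see \cite[Proposition 7.3]{KL}. At a manifold point, $H^x$ is a linear space and
$$Q_x:=D_xP|_{H^x}:H^x\to T_yY$$
is a submetry. It is the cone over a submetry from the unit sphere of $H^x$ onto the space of directions $\Sigma_yY$.

\subsection{Estimates near a fiber}
We use the following parts of \cite[Theorems 1.1, 5.2 and Corollary 6.3]{Lyt}.

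\begin{thm}[Lytchak]\label{thm: lyt}
Let $x_0$ be a manifold point of $L=P^{-1}(y)$. There are $r_0,\mu>0$ such that the following holds for all $r<r_0$.
\begin{enumerate}
\item The map $\exp_y:B_r(0)\to B_r(y)$ is $(1+\mu r^2)$-bilipschitz.
\item For $|v|<r$, the point $\exp_yv$ is regular in $Y$ if and only if $v$ is regular in $T_yY$.
\item For $z\in B_r(x_0)$, the parallel translate to $z$ of any unit vector in $V^{x_0}$ has distance at most $\mu r$ from $V^z$.
\item For any fiber $L'$, the closest-point projection $\Pi:L'\cap B_r(x_0)\to L$ is locally $2$-open. That is, locally the image of a ball of radius $2s$ contains the ball of radius $s$ around the image of its center.
\end{enumerate}
\end{thm}

\section{Sections over chambers}

\subsection{Chambers}
Let $\Gamma\subset O(m)$ be finite and let $q:\R^m\to\R^m/\Gamma$ be the projection. Let $\Omega\subset\R^m$ be the set of points with trivial stabilizer, so that $q(\Omega)$ is the regular part of $\R^m/\Gamma$.

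The mirrors of the reflections in $\Gamma$ cut $\R^m$ into closed convex cones, the \emph{chambers}. If there are no reflections, $\R^m$ is the only chamber. For a chamber $C$, the set $C\cap\Omega$ arises from the interior of $C$ by removing subspaces of codimension at least $2$. Thus it is open, connected and dense in $C$.

Let $E$ be a Euclidean space and let $Q:E\to\R^m/\Gamma$ be a submetry with $|Q(h)|=|h|$ for all $h$. A \emph{section over} a set $K\subset\R^m$ is a linear isometric embedding $j:\R^m\to E$ with $Q\circ j=q$ on $K$.

\begin{lem}\label{lem: section}
Let $C$ be a chamber.
\begin{enumerate}
\item An affine isometric embedding $j:\R^m\to E$ which satisfies $Q\circ j=q$ on a non-empty open subset of $C$ is a section over $C$.
\item For $c\in C\cap\Omega$ and $v\in Q^{-1}(q(c))$ there is a unique section $j$ over $C$ with $j(c)=v$. If $q^{-1}$ is the local inverse with $q^{-1}(q(c))=c$, then $D_v(q^{-1}\circ Q)$ is the adjoint $j^*$ of $j$. In particular, the tangent space at $v$ of the fiber of $Q$ is $j(\R^m)^\perp$.
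\end{enumerate}
\end{lem}

\begin{proof}
Let $c\in\Omega$ and $Q(v)=q(c)$. Set $\rho(c)=\frac14\min_{\gamma\neq1}|\gamma c-c|$, or $\rho=1$ if $\Gamma$ is trivial. Then $q$ is isometric on $B_{\rho(c)}(c)$. Near $v$ the map $q^{-1}\circ Q$ is a Riemannian submersion. Let $i:\R^m\to E$ be the inverse of its differential on the horizontal space at $v$.

Horizontal lifts of segments are segments. Hence $Q(v+iw)=q(c+w)$ for $|w|<\rho(c)$. Conversely, an affine isometric embedding $j$ with $j(c)=v$ and $Q\circ j=q$ near $c$ has a horizontal image, so it equals $c+w\mapsto v+iw$.

Therefore, if $Q\circ j=q$ holds near some $c\in\Omega$, then it holds on all of $B_{\rho(c)}(c)$. Since $\rho$ is continuous and positive on the connected set $C\cap\Omega$, the equality spreads over this set, and then over $C$. At the origin it gives $j(0)=0$. Both claims follow.
\end{proof}

\subsection{Crossing a wall}
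If $Q$ is not transnormal, a section over $C$ need not be a section over the adjacent chambers. The next lemma gives a sufficient condition.

\begin{lem}\label{lem: wall}
Let $s$ be the reflection in a wall of $C$, and let $f$ be a point of this wall with stabilizer $\{1,s\}$. Let $v\in Q^{-1}(q(f))$. Then $v=j(f)$ for some section $j$ over $C$. If the horizontal cone of $Q$ at $v$ is a linear space, then any such $j$ is a section over $C\cup sC$.
\end{lem}

\begin{proof}
Since $Q$ is open, there are $c_i\in C\cap\Omega$ converging to $f$ and $v_i\in Q^{-1}(q(c_i))$ converging to $v$. The sections with $j_i(c_i)=v_i$ subconverge to a section $j$ over $C$ with $j(f)=v$.

Let $F$ be the mirror of $s$. Identify the tangent cone at $q(f)$ with the half-space $F^+$ bounded by $F$ which contains $C$. For $w\in F^+$ we have $D_vQ(jw)=w$, so $jw$ is horizontal. If the horizontal cone is linear, it contains all of $j(\R^m)$.

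Let $w\notin F^+$ and set $u=D_vQ(jw)\in F^+$. Then $|u|=|w|$. Since $D_vQ$ is $1$-Lipschitz, $|u-w'|\leq|w-w'|$ for all $w'\in F$. Thus $u$ and $w$ have the same projection to $F$, and so $u=sw$. By \eqref{eq: exp}, applied to $Q$, we get $Q\circ j=q$ on a neighborhood of $f$. Now apply Lemma \ref{lem: section}(1) to the chamber $sC$.
\end{proof}

\section{Orbifold charts}

In this section we prove that (2) implies (1) in Theorem \ref{thm: main}.

\begin{prop}\label{prop: chart}
Assume $T_yY=\R^m/\Gamma$ and set $\psi=\exp_y\circ q$. There is a smooth $\Gamma$-invariant Riemannian metric $G$ on a ball $B$ around $0\in\R^m$ such that $\psi$ induces an isometry of $(B,G)/\Gamma$ onto a ball around $y$. If $M$ is real analytic, so is $G$.
\end{prop}

\subsection{A Lipschitz family of frames}
Fix a manifold point $x_0$ of $L=P^{-1}(y)$. For small $\delta>0$, the map $(x,h)\mapsto\exp_xh$ is a bilipschitz homeomorphism from
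$$\{(x,h):\ x\in L\cap B_\delta(x_0),\ h\in H^x,\ |h|<\delta\}$$
onto an open set $U\subset M$. We denote its inverse by $z\mapsto(x(z),h(z))$, so that $x(z)=\Pi(z)$.

We choose $\delta$ so small that all these $x$ are manifold points, and that \eqref{eq: exp} and Theorem \ref{thm: lyt} apply in $U$. By part (3) of that theorem we may also assume that the slices $Z_x=\exp_x(H^x\cap B_\delta(0))$ are transversal to the fibers of $P$ at all manifold points. For $c\in\R^m$ with $|c|<\delta$, set
$$L_c:=P^{-1}(\psi(c))\cap U=\{z\in U:\ Q_{x(z)}(h(z))=q(c)\}.$$
If $c\in\Omega$, then $\psi(c)$ is regular by Theorem \ref{thm: lyt}(2). In this case $L_c$ is a $\mathcal C^{1,1}$-submanifold of dimension $n-m$.

Fix a chamber $C$ and a point $c_0\in C\cap\Omega$ with $|c_0|<\delta$. The manifold $L_{c_0}$ is our reference fiber. For $z\in L_{c_0}$, let $j_z:\R^m\to H^{x(z)}$ be the section of $Q_{x(z)}$ over $C$ with $j_z(c_0)=h(z)$. By \eqref{eq: exp},
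\begin{equation}\label{eq: psi}
\psi(c)=P(\exp_{x(z)}(j_zc))\qquad\text{for } c\in C,\ |c|<\delta.
\end{equation}
In particular, $\psi$ is $\mathcal C^1$ on $\Omega\cap B_\delta(0)$, as $C$ was arbitrary. It is locally bilipschitz there, so its differentials are invertible. Let $G$ be the pull-back under $\psi$ of the metric of $Y_{\reg}$. This is a $\Gamma$-invariant Riemannian metric on $\Omega\cap B_\delta(0)$, and we have to extend it smoothly to a neighborhood of $0$.

\begin{lem}\label{lem: lip}
The map $z\mapsto(x(z),j_z)$ from $L_{c_0}$ to the bundle $\mathrm{Hom}(\R^m,TM)$ is locally Lipschitz.
\end{lem}

\begin{proof}
Write $x=x(z)$ and $h=h(z)$. Near $h$ in $H^x$ we have $P\circ\exp_x=\psi\circ(q^{-1}\circ Q_x)$. By Lemma \ref{lem: section}(2),
$$j_z^*=(D_{c_0}\psi)^{-1}\circ D_zP\circ D_h\exp_x|_{H^x}.$$
The first factor does not depend on $z$. The objects $D_zP$, $x$, $h$ and $H^x$ are locally Lipschitz in $z$.
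\end{proof}

Let $K=C\cup sC$, where $s$ is the reflection in a wall of $C$. If $\Gamma$ contains no reflections, let $K=C=\R^m$.

\begin{lem}\label{lem: open}
There is a non-empty open set $O\subset L_{c_0}$ such that $j_z$ is a section over $K$ for all $z\in O$.
\end{lem}

\begin{proof}
Only the case $K=C\cup sC$ needs a proof. Choose $f$ as in Lemma \ref{lem: wall} with $|f|<\delta$. Let $O$ be the set of $z\in L_{c_0}$ for which $\exp_{x(z)}(j_zf)$ is a manifold point of $L_f$. By Lemma \ref{lem: lip}, $O$ is open.

The set $L_f$ contains a manifold point $\exp_xv$. By Lemma \ref{lem: wall}, $v=j(f)$ for a section $j$ of $Q_x$ over $C$. Then $z=\exp_x(jc_0)$ satisfies $j_z=j$. Hence $O$ is not empty.

Let $z\in O$ and $x=x(z)$. Near $j_zf$, the fiber of $Q_x$ is the preimage under $\exp_x$ of the transversal intersection $L_f\cap Z_x$. So it is a $\mathcal C^1$-submanifold there, and its horizontal cone at $j_zf$ is linear. Lemma \ref{lem: wall} finishes the proof.
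\end{proof}

\subsection{The metric on two adjacent chambers}

\begin{lem}\label{lem: smooth}
On some ball around $0$ there is a smooth Riemannian metric $G_K$ which coincides with $G$ at the points of $K\cap\Omega$. It is real analytic if $M$ is.
\end{lem}

\begin{proof}
By Rademacher's theorem, the map of Lemma \ref{lem: lip} is differentiable at some $z\in O$. Set $x=x(z)$ and $j=j_z$. By Theorem \ref{thm: lyt}(4), the differential $D_z\Pi:T_zL_{c_0}\to T_xL$ is surjective. Choose a linear right inverse $u\mapsto\hat u$. Let $B_u\in\mathrm{Hom}(\R^m,T_xM)$ be the covariant derivative of $z'\mapsto j_{z'}$ in the direction $\hat u$.

For $u\in T_xL$ and $c\in\R^m$, let $J_{u,c}$ be the Jacobi field along $t\mapsto\exp_x(t\,jc)$ with
$$J_{u,c}(0)=u,\qquad J_{u,c}'(0)=B_uc.$$
Let $N$ be the orthogonal complement of $j(\R^m)$ in $H^x$. Consider the linear maps
$$\Psi_c:T_xL\oplus N\to T_{\exp_x(jc)}M,\qquad \Psi_c(u,\nu)=J_{u,c}(1)+D_{jc}\exp_x(\nu).$$
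They depend smoothly on $c\in\R^m$, and $\Psi_0$ is the inclusion of $j(\R^m)^\perp$ into $T_xM$. Thus, for small $c$, their images $\mathcal V_c$ form a smooth family of $(n-m)$-planes transversal to $D_{jc}\exp_x(j(\R^m))$. Let $p_c$ be the orthogonal projection onto $\mathcal V_c^\perp$. Then
$$G_K(c)(w,w):=|p_c(D_{jc}\exp_x(jw))|^2$$
is a smooth Riemannian metric on a ball around $0$. It is analytic if $M$ is.

Let $c\in K\cap\Omega$ be small. We claim that $\mathcal V_c$ is the vertical space at $\exp_x(jc)$. Take a $\mathcal C^1$ curve $z(\tau)$ in $O$ with $z(0)=z$ and $z'(0)=\hat u$. By Lemma \ref{lem: open}, the curve $\tau\mapsto\exp_{x(z(\tau))}(j_{z(\tau)}c)$ lies in $L_c$. Its derivative at $0$ is $J_{u,c}(1)$, so this vector is vertical. By Lemma \ref{lem: section}(2), $N$ is the tangent space at $jc$ of a fiber of $Q_x$. Hence $D_{jc}\exp_x(N)$ is vertical as well. The claim follows by comparing dimensions.

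Since $j$ is a section over $K$, formula \eqref{eq: psi} holds on the open set $K\cap\Omega\cap B_\delta(0)$. As $P$ is a Riemannian submersion at $\exp_x(jc)$, we conclude $G(c)=G_K(c)$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition \ref{prop: chart}]
There are finitely many sets $K$ as above. Choose a ball $B$ around $0$ on which all metrics $G_K$ are defined.

For every chamber $C$, each partial derivative of $G$ extends continuously from $C\cap\Omega\cap B$ to $C\cap B$. The extensions belonging to adjacent chambers $C$ and $sC$ agree on the common wall, since both are restrictions of the same derivative of $G_{C\cup sC}$. Any two chambers containing a given point are joined by a chain of adjacent chambers containing this point. Therefore all derivatives of $G$ extend continuously to $B$, and $G$ extends to a smooth $\Gamma$-invariant metric. In the analytic case, any two metrics $G_K$ whose sets $K$ share a chamber coincide on $B$. So all of them coincide with $G$.

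The map $\psi$ induces a homeomorphism of $(B,G)/\Gamma$ onto a ball around $y$. By Theorem \ref{thm: lyt}(2) and the definition of $G$, it restricts to an isometry of Riemannian manifolds between the regular parts. In both spaces, regular points are dense, and shortest curves between regular points near the center stay in the regular part. Thus the map preserves distances, once $B$ is made smaller.
\end{proof}

\section{Submetries onto intervals}

\subsection{Focal times}
Let $P:\Ss^n\to[0,a]$ be a submetry. If $n=1$, then $P$ folds the circle onto the interval and Theorem \ref{thm: interval} is clear. So let $n\geq2$.

For $b\in\{0,a\}$ set $L_b=P^{-1}(b)$. Then $P=d_{L_0}=a-d_{L_a}$. Hence any $z\notin L_0\cup L_a$ lies on a unique geodesic of length $a$ from $L_0$ to $L_a$, and this geodesic has direction $\nabla P(z)$. By \eqref{eq: exp}, every unit horizontal vector at a point of $L_0$ or $L_a$ is the starting direction of one of these geodesics, suitably oriented.

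We write unit tangent vectors of $\Ss^n$ as pairs $v=(x,\xi)\in\R^{n+1}\times\R^{n+1}$. On this vector space consider the linear maps
$$\ev_t(v)=\cos t\cdot x+\sin t\cdot\xi,\quad \Phi_t(v)=(\ev_tv,\ev_{t+\pi/2}v),\quad \iota(v)=(x,-\xi).$$
The geodesic flow $\Phi_t$ and the flip $\iota$ are isometries. They satisfy $\ev_t\circ\Phi_s=\ev_{t+s}$ and $\ev_t\circ\iota=\ev_{-t}$.

Let $\mathcal N_b$ be the set of unit horizontal vectors at points of $L_b$. Then $\Phi_{a/2}(\mathcal N_0)$ is the graph of the Lipschitz field $\nabla P$ over the $\mathcal C^{1,1}$ hypersurface $P^{-1}(a/2)$, and $\mathcal N_a=\iota\Phi_a(\mathcal N_0)$. Thus $\mathcal N_0$ and $\mathcal N_a$ are compact Lipschitz manifolds of dimension $n-1$. We equip them with the Hausdorff measure of this dimension.

At almost every point $v$, the tangent cone of $\mathcal N_b$ is an $(n-1)$-plane $T_v$. Suppose that a bilipschitz map $g$ defined on $\mathcal N_b$ sends a measurable subset into $\mathcal N_{b'}$. By the theorems of Rademacher and Lebesgue, $D_vg$ maps $T_v$ onto $T_{g(v)}$ at almost every point $v$ of that subset.

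The set of \emph{focal times} of $v$ is
$$\Theta(v):=\{t\in\R:\ \ev_t\text{ is not injective on }T_v\}.$$
It is invariant under translation by $\pi$. We call $v=(x,\xi)\in\mathcal N_b$ \emph{one-sided} if $\iota(v)\notin\mathcal N_b$.

\subsection{Lines in the horizontal cones}
The following lemma replaces Theorem \ref{thm: lyt}(3) at non-manifold points. For related results on sets of positive reach see \cite{RZ}.

\begin{lem}\label{lem: lines}
The set $L=L_b$ is a countable union of Borel sets, on each of which there is a Lipschitz field $e$ of unit vectors with $\pm e(x)\in H^x$.
\end{lem}

\begin{proof}
Let $W_x$ be the linear span of $T_xL$. The convex cone $T_xL$ is a fiber of the submetry $D_xP:T_x\Ss^n\to[0,\infty)$, so it has empty interior. Therefore the linear space $T_x\Ss^n\cap W_x^\perp\subset H^x$ is non-zero. It suffices to cover $L$ by countably many Borel sets on which $x\mapsto W_x$ is Lipschitz. Indeed, after a further subdivision we can then take for $e(x)$ the normalized projection of a fixed coordinate vector to $T_x\Ss^n\cap W_x^\perp$.

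The compact set $L$ has positive reach in $\R^{n+1}$. By \cite[Theorems 4.8, 4.18]{Fe}, we have $d(x+\delta u,L)=o(\delta)$ for $u\in T_xL$ and $\delta\searrow0$. Moreover, there is $\mu>0$ with
\begin{equation}\label{eq: fed}
d(z-x,W_x)\leq\mu|z-x|^2\qquad\text{for all }x,z\in L.
\end{equation}

For $k,i\geq1$, let $F_{k,i}$ be the closed set of those $x\in L$ with the following property. For every $0<\delta<1/i$ there are $z_1,\dots,z_k\in L$ with $|z_l-x|\leq\delta$ and
$$|(z_1-x)\wedge\dots\wedge(z_k-x)|\geq\delta^k/i.$$
By the two facts just quoted, $\dim W_x\geq k$ if and only if $x\in F_{k,i}$ for some $i$. So the sets $F_{k,i}\cap\{\dim W_x=k\}$ are Borel, and together with $\{W_x=0\}$ they cover $L$.

Let $x,x'$ lie in one of these sets, with $0<\delta=|x-x'|<1/i$. Choose points $z_l$ for $x'$ and $\delta$, and set $w_l=(z_l-x')/\delta$. Then $|w_l|\leq1$ and $|w_1\wedge\dots\wedge w_k|\geq1/i$. By \eqref{eq: fed}, $w_l$ is at distance at most $\mu\delta$ from $W_{x'}$. Writing $z_l-x'=(z_l-x)-(x'-x)$, we see that it is at distance at most $5\mu\delta$ from $W_x$. Hence both $k$-planes are $O(\delta)$-close to the span of the $w_l$, with a constant depending only on $\mu$, $k$ and $i$.
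\end{proof}

\subsection{Reflection of focal times}

\begin{lem}\label{lem: reflect}
Fix $t\in\R$. For almost every one-sided $v\in\mathcal N_b$ we have $0\in\Theta(v)$, and $t\in\Theta(v)$ implies $-t\in\Theta(v)$.
\end{lem}

\begin{proof}
If $v=(x,\xi)$ is one-sided and $e$ is as in Lemma \ref{lem: lines}, then $\xi\neq\pm e(x)$. Let $\eta(v)$ be the normalized component of $e(x)$ orthogonal to $\xi$. Set
$$\rho_\varphi(v):=(x,\ \cos\varphi\cdot\xi+\sin\varphi\cdot\eta(v)).$$
The convex cone $H^x$ contains $\xi$ and $\pm e(x)$, so $\rho_\varphi(v)\in\mathcal N_b$ for small $|\varphi|$. If $T_v$ exists, it contains the velocity $(0,\eta(v))$ of this curve. Hence $0\in\Theta(v)$.

Assume that the second claim fails. Then there is a compact set $X$ of one-sided vectors, of positive measure, such that $t\in\Theta(v)$ and $-t\notin\Theta(v)$ for all $v\in X$. Making $X$ smaller, we may assume that the foot points lie in one of the sets of Lemma \ref{lem: lines}, and that $\xi$ stays away from $\pm e(x)$. Then $\eta$ is Lipschitz on $X$, and $\rho_\varphi(X)\subset\mathcal N_b$ for all small $|\varphi|$. Extend $\eta$ to a Lipschitz map $\mathcal N_b\to\R^{n+1}$. This defines $\rho_\varphi:\mathcal N_b\to\R^{n+1}\times\R^{n+1}$ for all $\varphi\in\R$.

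Let $v\in X$ be a point of differentiability of $\eta$. Denote by $\Delta(v,\varphi)$ the square of the Jacobian of $\ev_t\circ\rho_\varphi$ on $T_v$. It is a trigonometric polynomial in $\varphi$. Since $\rho_\pi=\iota$ and $-t\notin\Theta(v)$, we have $\Delta(v,\pi)\neq0$. Thus $\Delta(v,\cdot)$ has discrete zeros. By Fubini's theorem, almost every $\varphi$ satisfies
\begin{equation}\label{eq: jac}
\Delta(v,\varphi)\neq0\qquad\text{for almost all }v\in X.
\end{equation}

On the other hand, $\rho_\varphi$ is $2$-bilipschitz for small $|\varphi|$, and it converges uniformly to the identity as $\varphi\to0$. So $\rho_\varphi(X)$ has measure bounded away from $0$ and lies in an arbitrarily small neighborhood of the compact set $X$ in $\mathcal N_b$. Therefore $X\cap\rho_\varphi^{-1}(X)$ has positive measure for all small $|\varphi|$. At almost every point $v$ of this set, $D_v\rho_\varphi$ maps $T_v$ onto $T_{\rho_\varphi(v)}$, and $\ev_t$ is not injective on the latter plane. Thus $\Delta(v,\varphi)=0$, contradicting \eqref{eq: jac}.
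\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: interval}]
Set $\zeta(t)=d(t,2a\Z)$. For $v\in\mathcal N_0$, let $I_v\supset[0,a]$ be the maximal interval on which $P(\ev_tv)=\zeta(t)$. The left side is $2\pi$-periodic in $t$. Hence, if some $I_v$ is unbounded, then $\pi\in a\Z$ and we are done.

Assume that every $I_v=[\alpha,\beta]$ is bounded. By the description of the geodesics from $L_0$ to $L_a$, both $\alpha$ and $\beta$ lie in $a\Z$. Moreover, the vectors $\Phi_\alpha(v)$ and $\iota\Phi_\beta(v)$ lie in $\mathcal N_0\cup\mathcal N_a$. They are one-sided, since otherwise $I_v$ could be extended. There are only countably many possible intervals. So we can fix $\alpha$ and $\beta$ such that the Borel set $\mathcal E=\{v:\ I_v=[\alpha,\beta]\}$ has positive measure.

Let $t\in[\alpha,\beta]\setminus a\Z$. For $v\in\mathcal E$ we have $\Phi_t(v)=(z,\pm\nabla P(z))$ with $z=\ev_tv$, where the sign depends only on $t$. The field $\nabla P$ is Lipschitz on the regular fiber $P^{-1}(\zeta(t))$. So $\ev_t$ is bilipschitz on $\mathcal E$, and hence injective on $T_v$ at every density point $v$ of $\mathcal E$ where $T_v$ exists. Thus, for almost all $v\in\mathcal E$,
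\begin{equation}\label{eq: nofocal}
\Theta(v)\cap[\alpha,\beta]\subset a\Z.
\end{equation}
For such $v$ the set $\Theta(v)$ is discrete, being the zero set of a non-zero trigonometric polynomial.

For almost all $v\in\mathcal E$ we have
$$\Theta(\Phi_\alpha v)=\Theta(v)-\alpha,\qquad\Theta(\iota\Phi_\beta v)=\beta-\Theta(v).$$
Apply Lemma \ref{lem: reflect} to all $t$ in the countable group $a\Z$. We find $v\in\mathcal E$ satisfying \eqref{eq: nofocal} such that $\Theta(v)\cap a\Z$ contains $\alpha$ and $\beta$ and is invariant under the reflections of $\R$ in these two points. Then $\Theta(v)$ contains $\alpha+(\beta-\alpha)\Z$, and by periodicity also
$$\alpha+(\beta-\alpha)\Z+\pi\Z.$$
Since $\Theta(v)$ is discrete, $(\beta-\alpha)\Z+\pi\Z=\theta\Z$ for some $0<\theta\leq\beta-\alpha$. The time $\alpha+\theta$ is focal, so \eqref{eq: nofocal} gives $\theta\in a\Z$. Hence $\pi\in\theta\Z\subset a\Z$.
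\end{proof}

\section{The curvature gap}

\subsection{Conjugate points}
On the round sphere the vertical spaces along a horizontal geodesic can be written down explicitly. This gives:

\begin{prop}\label{prop: gap}
Let $P:\Ss^n\to Y$ be a submetry onto a real analytic Riemannian orbifold of dimension $m\geq2$. If all sectional curvatures of $Y_{\reg}$ are less than $4$, then they are all equal to $1$.
\end{prop}

\begin{proof}
Let $y\in Y_{\reg}$ and $L=P^{-1}(y)$. For $x\in L$, let $j_x:T_yY\to H^x\subset\R^{n+1}$ be the inverse of $Q_x$. The map $x\mapsto j_x$ is Lipschitz. Fix a point $x$ where it is differentiable, and identify $T_yY$ with $H^x$ by $j_x$. Fix a unit vector $\xi\in T_yY$, and set $V=T_xL$ and $H'=H^x\cap\xi^\perp$.

The derivative of $x'\mapsto j_{x'}\xi$ in a direction $u\in V$ is orthogonal to $x$ and to $\xi$. Write it as $Su+Au$, with $S:V\to V$ and $A:V\to H'$. Up to sign, $S$ is the shape operator of $L$ at a point of twice differentiability, so it is symmetric.

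For small $t\neq0$, the map $x'\mapsto\cos t\cdot x'+\sin t\cdot j_{x'}\xi$ sends $L$ into the fiber over $\exp_y(t\xi)$. Hence the vertical space at $\cos t\cdot x+\sin t\cdot\xi$ is the graph in $V\oplus H'$ of
$$T_t:=A(\cot t+S)^{-1}.$$
The component of $\eta\in H'$ orthogonal to this graph has squared norm $\langle(1+T_tT_t^*)^{-1}\eta,\eta\rangle$.

Let $\gamma:\R\to Y$ be the orbifold geodesic with $\gamma'(0)=\xi$. Let $J_\eta$ be the Jacobi field along $\gamma$ with $J_\eta(0)=0$ and $J_\eta'(0)=\eta$. Define symmetric operators $\mathcal G(t)$ on $H'$ by $\langle\mathcal G(t)\eta,\eta\rangle=|J_\eta(t)|^2$. They are real analytic in $t\in\R$. By \eqref{eq: exp}, for small $t$ the vector $J_\eta(t)$ is the image of $\sin t\cdot\eta$ under the differential of $P$. Denote by $\lambda_i$ the distinct eigenvalues of $S$ and by $p_i$ the projections onto its eigenspaces. We obtain
\begin{equation}\label{eq: gram}
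\mathcal G(t)\cdot\Big(1+\sum_i\frac{Ap_iA^*}{(\cot t+\lambda_i)^2}\Big)=\sin^2t\cdot\mathrm{Id}
\end{equation}
for small $t\neq0$. By analyticity, \eqref{eq: gram} holds wherever the left side is defined. No assumption on the horizontality of the great circle at later times is needed for this.

Suppose $Ap_i\neq0$ for some $i$. Choose $t_0$ with $0<|t_0|\leq\pi/2$ and $\cot t_0=-\lambda_i$. The bracket in \eqref{eq: gram} is unbounded near $t_0$, so $\mathcal G(t_0)$ is singular. Thus a non-zero Jacobi field $J$ vanishes at $0$ and $t_0$. The curvature along $\gamma$ is at most $4$, and less than $4$ near $t=0$. Hence $\int|J'|^2<4\int|J|^2$ on the interval between $0$ and $t_0$. This contradicts Wirtinger's inequality.

Therefore $A=0$ and $\mathcal G(t)=\sin^2t\cdot\mathrm{Id}$. So all planes containing $\xi$ have curvature $1$.
\end{proof}

\subsection{Passing to the space of directions}

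\begin{lem}\label{lem: blow}
Let $m\geq3$, and assume condition (3) or (4) of Theorem \ref{thm: main}. Then the regular part of $\Sigma_yY$ has sectional curvatures less than $4$.
\end{lem}

\begin{proof}
The spaces $T_yY$ and $\Sigma_yY$ are bases of submetries, so their regular parts are smooth. A plane tangent to $\Sigma_yY$ of curvature $k$ has curvature $k-1$ in the cone $T_yY$. This settles the case (3).

Assume (4), and choose $0<\kappa_0<3$ larger than the upper limit in (4). Let $v\in T_yY$ be a regular unit vector, and let $B$ be a small ball around $v$ in the regular part. By Theorem \ref{thm: lyt}, for small $s>0$ the map $u\mapsto\exp_y(su)$ is a $(1+O(s^2))$-bilipschitz map from $B$ onto an open subset of the regular part of the rescaled space $s^{-1}Y$. If $B$ and $s$ are small enough, the curvatures of this subset lie in $[-1,\kappa_0]$.

The volumes of these subsets are bounded from below. By \cite{CGT}, so are the injectivity radii near $\exp_y(sv)$. Thus balls of a fixed radius around these points are CAT$(\kappa_0)$. Letting $s\to0$, we see that $T_yY$ has curvature at most $\kappa_0$ at $v$. Hence $\Sigma_yY$ has curvature at most $1+\kappa_0<4$ at $v$.
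\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: sphere}]
In Theorem \ref{thm: main}, condition (1) clearly implies the other three. Condition (2) implies (1) and the statement on analyticity by Proposition \ref{prop: chart}. It remains to show that each of (3) and (4) implies (2). We prove this and Theorem \ref{thm: sphere} by induction on $m$.

Let $m=1$. Then $T_yY$ is a line or a half-line, so (2) always holds. In Theorem \ref{thm: sphere}, $Y$ is an interval or a circle. An interval has length $\pi/k$ by Theorem \ref{thm: interval}, and is thus the quotient of $\Ss^1$ by a dihedral group. If $Y$ is a circle of length $\ell$, then a horizontal lift of the periodic geodesic of $Y$ is a great circle. Hence $2\pi\in\ell\Z$, and $Y$ is the quotient of $\Ss^1$ by a cyclic group.

Let $m\geq2$ and assume (3) or (4). The space $\Sigma_yY$ has dimension $m-1$ and is the base of a submetry from a unit sphere. It satisfies the assumptions of Theorem \ref{thm: sphere}, by Lemma \ref{lem: blow} if $m\geq3$. By induction, $\Sigma_yY=\Ss^{m-1}/\Gamma$, which is (2). This proves Theorem \ref{thm: main} in dimension $m$.

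Now let $Y$ be as in Theorem \ref{thm: sphere}, of dimension $m\geq2$. Condition (4) holds at all points, so $Y$ is a compact real analytic Riemannian orbifold. By Proposition \ref{prop: gap} it has constant curvature $1$. Such an orbifold is developable \cite[Chapter III.$\mathcal G$.1]{BH}, hence isometric to $\Ss^m/\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor: codim} and \ref{cor: oneill}]
The set of orbifold points is open. If $y\in Y^l$ with $l\geq m-2$, then $T_yY$ is the product of $\R^l$ and a Euclidean cone of dimension at most $2$. So condition (3) holds at $y$, which proves Corollary \ref{cor: codim}.

In Corollary \ref{cor: oneill}, let $y=P(x)$. The curvatures of $Y_{\reg}\cap B_1(y)$ are curvatures of $M$ at points of $B_1(x)$. Thus they are bounded, and condition (4) holds at $y$.
\end{proof}

Finally, we give the answer to \cite[Question 1.12]{LW} in the language of \cite{LT}. We call $D_xP$ \emph{polar} if some $m$-dimensional linear subspace of $H^x$ meets all fibers of $Q_x$, and meets them always orthogonally.

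\begin{cor}\label{cor: polar}
Let $P:M\to Y$ be a transnormal submetry and let $x\in M$. Then $P(x)$ is an orbifold point if and only if $D_xP$ is polar.
\end{cor}

\begin{proof}
Let $y=P(x)$. A subspace as in the definition is flat, and $Q_x$ maps it locally isometrically onto the regular part of $T_yY$ at the points lying over that part. So polarity implies condition (3) of Theorem \ref{thm: main}.

Conversely, let $T_yY=\R^m/\Gamma$. The submetry $Q_x$ is transnormal \cite[Proposition 12.5]{KL}, so all its horizontal cones are linear. By Lemma \ref{lem: wall}, a section $j$ over one chamber is a section over the adjacent ones, hence over all of $\R^m$. Then $j(\R^m)$ meets all fibers of $Q_x$. Since $Q_x\circ j=q$ preserves the lengths of segments, it meets them orthogonally.
\end{proof}

\end{document}
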